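\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\eR}{{\EuScript R}}
\newcommand{\eL}{{\EuScript L}}
\newcommand{\eH}{{\EuScript H}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Prime factors and perfect powers of partition functions]{Prime factors and perfect powers among the values of general partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{partitions; saddle-point method; prime factors; multiplicative independence; perfect powers}

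\begin{abstract}
We study the multiplicative structure of the number of partitions of $n$ into parts from a prescribed set, using the saddle-point method at complex values of $n$. For the classical partition function, we show that $p(1)p(2)\cdots p(N)$ has $\gg\sqrt N/\log N$ distinct prime factors. The previous bound in this problem of Erd\H os and Ivi\'c, due to Schinzel and Wirsing, was $\gg\log N$. We also show that Sun's conjecture, according to which $p(n)$ is not a perfect power, holds for all but $O(N^{1-1/300})$ integers $n\leq N$. Both results have analogues for a wide class of sets of parts, and a weaker form of the first holds for every infinite set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an infinite set of positive integers with $\gcd(\Lambda)=1$, and let $p_\Lambda(n)$ count the partitions of $n$ with parts in $\Lambda$.\footnote{We write $\N^*$ for the set of positive integers, $\Lambda(x):=|\Lambda\cap[1,x]|$, $\|y\|$ for the distance from $y$ to $\Z$, and $P^+(m)$ for the largest prime factor of $m$.} The size of $p_\Lambda(n)$ is known in great generality: see Roth and Szekeres \cite{RS}, the saddle-point expansions of Debruyne and Tenenbaum \cite{DT}, and the later works \cite{BBBF,OY}. Our purpose is to show that the same method gives information on the factorization of these integers.

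Let $\omega_\Lambda(N)$ be the number of primes dividing at least one of the non-zero values $p_\Lambda(n)$, $n\leq N$, and let $r_\Lambda(N)$ be the rank of the multiplicative group generated by these values. Thus $\omega_\Lambda(N)\geq r_\Lambda(N)$. In the classical case $\Lambda=\N^*$, Erd\H os and Ivi\'c \cite{EI} conjectured that $\omega_\Lambda(N)\to\infty$, and Schinzel proved it. In 1987, Schinzel and Wirsing \cite{SW} deduced from the Hardy--Ramanujan formula that $r_\Lambda(N)\geq\{1+o(1)\}(\log N)/\log 2$. As far as we know, this has remained the best lower bound for $\omega_\Lambda(N)$. Ono \cite{Ono} showed that every prime divides some partition number, and Cilleruelo and Luca \cite{CL} that $P^+(p(n))>\log\log n$ for almost all $n$.

A second problem is Sun's conjecture that $p(n)$ is never a perfect power for $n\geq2$. Merca, Ono and Tsai \cite{MOT} further conjectured that the distance from $p(n)$ to the nearest $k$-th power tends to infinity. We refer to \cite{Haag} for the history of these questions and for numerical and heuristic evidence. We know of no earlier proof that either statement holds on a set of density one.

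Our first result needs no regularity assumption.

\begin{theorem}\label{thA}
There is an absolute constant $c>0$ such that, for every infinite set $\Lambda$ with $\gcd(\Lambda)=1$,
\[
 r_\Lambda(N)\geq c\,\Lambda\big(N^{1/87}\big)\qquad(N\geq N_0(\Lambda)).
\]
In particular, infinitely many primes divide non-zero values of $p_\Lambda$.
\end{theorem}

For sharper statements, we introduce the \emph{class} $\eR$ of sets $\Lambda$ with the following two properties:
\begin{itemize}
\item[(a)] for some $\alpha\in\,]0,1]$ and every $v>0$, we have $\Lambda(vx)/\Lambda(x)\to v^\alpha$ as $x\to\infty$;
\item[(b)] for large $x$ and uniformly for $1/(2x)\leq y\leq 1/2$, we have $\sum_{m\in\Lambda,\,m\leq x}\|my\|^2\gg\Lambda(x)$.
\end{itemize}
Condition (b) is of the type introduced in \cite{RS}. The class $\eR$ contains $\N^*$, the primes, and all the sets of polynomial values treated in \cite{DT}: see Section \ref{secex}.

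\begin{theorem}\label{thB}
Let $\Lambda\in\eR$. For large $N$,
\begin{equation}\label{eqB}
 r_\Lambda(N)\gg\frac{\log p_\Lambda(N)}{\log N}=N^{\alpha/(\alpha+1)+o(1)}.
\end{equation}
In particular, for the classical partition function, the product $p(1)p(2)\cdots p(N)$ has $\gg\sqrt N/\log N$ distinct prime factors, and hence a prime factor $\gg\sqrt N$.
\end{theorem}

\begin{theorem}\label{thC}
Let $\Lambda\in\eR$. There are constants $k_0\geq2$ and $c>0$ such that each of the following assertions holds for all but $O(N^{1-\delta})$ integers $n\leq N$, with a suitable $\delta>0$:
\begin{itemize}
\item[(i)] $p_\Lambda(n)$ is not a $k$-th power for any $k\geq k_0$;
\item[(ii)] $\min_{m\in\Z}|p_\Lambda(n)-m^k|>p_\Lambda(n)^{1-1/k-\varepsilon}$, where $k\geq k_0$ and $\varepsilon>0$ are fixed and $\delta$ may depend on them;
\item[(iii)] $P^+(p_\Lambda(n))>c\log n\log\log n$.
\end{itemize}
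For $\Lambda=\N^*$ we may take $k_0=2$, and $\delta=1/300$ in {\rm(i)}.
\end{theorem}

The exponent $1-1/k$ in (ii) is best possible, since there is always a $k$-th power at distance $O(p_\Lambda(n)^{1-1/k})$. We do not prove the conjectures of Sun and of Merca, Ono and Tsai for \emph{all} large $n$. Nor do we reach the inequality $\omega_{\N^*}(N)>N$ suggested by the tables \cite{OEIS}; the end of Section \ref{secB} explains why our method stops at \eqref{eqB}.

The proofs draw on several known ideas. Like Schinzel and Wirsing, we use small linear forms in the numbers $\log p_\Lambda(n)$. The principle that linear forms of many different sizes force a large rank underlies Nesterenko's criterion \cite{Nes}. We obtain all the required sizes by translating a single form with coefficients $0,\pm1$. The splitting of $\Lambda$ in Section \ref{secA} goes back to Bateman and Erd\H os \cite{BE}, and Lemma \ref{lemBEK} is a variant of an inequality of Borwein, Erd\'elyi and K\'os \cite{BEK}. Section \ref{secC} employs an auxiliary function and a Wronskian zero estimate, as is usual in transcendence theory; it is close in spirit to P\'olya \cite{Pol} and to Bombieri and Pila \cite{BP}.

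\section{The generating function and the complex saddle point}

From now on we write $p$ and $r$ for $p_\Lambda$ and $r_\Lambda$. As in \cite{DT}, put
\[
 F(s):=\sum_{n\geq0}p(n)\e^{-ns}=\e^{\Phi(s)},\qquad \Phi(s):=-\sum_{m\in\Lambda}\log(1-\e^{-ms})\qquad(\Re s>0).
\]
An asymptotic series is not accurate enough for our purposes. We therefore leave the integral near the saddle point unexpanded, and continue it analytically to a sector wider than a half-plane. Set
\[
 \kappa:=\frac{\alpha}{\alpha+1},\qquad \vartheta:=\frac\pi2\Big(1+\frac\alpha3\Big).
\]

\begin{proposition}\label{propf}
Let $\Lambda\in\eR$. There are $x_0,\eta>0$ and a function $f$, holomorphic for $|x|\geq x_0$, $|\arg x|\leq\vartheta$ and positive on $[x_0,\infty[$, such that
\begin{equation}\label{fapprox}
 \log p(n)=f(n)+O\big(\e^{-\eta f(n)}\big)\qquad(n\to\infty),
\end{equation}
\begin{equation}\label{freg}
 f(Xz)/f(X)\to z^\kappa\qquad(X\to+\infty).
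\end{equation}
The convergence is uniform for $|\arg z|\leq\vartheta$ and $|z|$ in any compact subset of $]0,\infty[$.
\end{proposition}

\begin{proof}
For $\sigma>0$ and $\Re z>0$, partial summation gives
\[
 \Phi(\sigma z)=\int_0^\infty\frac{z\Lambda(v/\sigma)}{\e^{zv}-1}\dd v .
\]
By Potter's bounds \cite[th.~1.5.6]{BGT}, $\Lambda(vx)/\Lambda(x)\ll v^{\alpha/2}+v^2$ for $v>0$ and large $x$. Dominated convergence therefore shows that $\Phi(\sigma)\asymp\Lambda(1/\sigma)$ and that
\begin{equation}\label{Phireg}
 \Phi(\sigma z)/\Phi(\sigma)\to z^{-\alpha}\qquad(\sigma\to0+)
\end{equation}
locally uniformly in $\Re z>0$. This relation may be differentiated.

For large $X$, let $\sigma=\sigma_X>0$ solve $-\Phi'(\sigma)=X$, and put $\Theta=\Theta_X:=\Phi(\sigma)$. Then $\sigma X\sim\alpha\Theta$ and $-\Phi'(\sigma z)/X\to z^{-1-\alpha}$. Since $\Phi'$ is monotone, $\sigma_{vX}/\sigma_X\to v^{-1/(1+\alpha)}$, and so $\Theta_{vX}/\Theta_X\to v^\kappa$, locally uniformly in $v>0$.

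Let $x=X\e^{i\varphi}$ with $|\varphi|\leq\vartheta$, and note that $\vartheta/(1+\alpha)<\pi/2$. By Rouch\'e's theorem, the equation $-\Phi'(\varrho)=x$ has exactly one solution $\varrho=\varrho(x)$ such that $\varrho/\sigma$ lies in a disc of small fixed radius centred at $\e^{-i\varphi/(1+\alpha)}$. This solution is simple, and $\varrho\sim\sigma\e^{-i\varphi/(1+\alpha)}$. By uniqueness and the implicit function theorem, $\varrho(x)$ is holomorphic. Hence, for small fixed $\tau>0$, so is
\[
 I(x):=\frac{\varrho}{2\pi}\int_{-\tau}^{\tau}\exp\big\{x\varrho(1+it)+\Phi(\varrho(1+it))\big\}\dd t .
\]
The exponent equals $x\varrho+\Phi(\varrho)-\tfrac12\sigma_2t^2+O(\Theta|t|^3)$, where
\[
 \sigma_2:=\varrho^2\Phi''(\varrho)\sim\alpha(1+\alpha)\Theta\e^{i\kappa\varphi}.
\]
As $|\kappa\varphi|\leq\pi/3$, we have $\Re\sigma_2\gg\Theta$. If $\tau$ is small enough, Laplace's method thus yields
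\begin{equation}\label{Laplace}
 I(x)=\frac{\varrho\,\e^{x\varrho+\Phi(\varrho)}}{\sqrt{2\pi\sigma_2}}\big\{1+O(\Theta^{-1/2})\big\}.
\end{equation}
We define $f:=\log I$ by taking the principal logarithms of $\varrho$, of $\sigma_2$ and of the last factor. This function is holomorphic, and real on the real axis. Since $\log(1/\sigma)=o(\Theta)$, we have $f(x)\sim x\varrho+\Phi(\varrho)\sim(1+\alpha)\Theta\e^{i\kappa\varphi}$, whence \eqref{freg}.

Now take $x=n$, so that $\varrho=\sigma$. By Cauchy's formula,
\[
 p(n)-I(n)=\frac1{2\pi}\int_{\tau\varrho\leq|t|\leq\pi}\e^{n(\varrho+it)}F(\varrho+it)\dd t .
\]
In this range, condition (b) at the point $\pi/(\tau\varrho)$ gives
\[
 \log\frac{F(\varrho)}{|F(\varrho+it)|}\geq\sum_{m\in\Lambda}\e^{-m\varrho}(1-\cos mt)\geq8\sum_{m\in\Lambda}\e^{-m\varrho}\Big\|\frac{mt}{2\pi}\Big\|^2\gg\Theta .
\]
Comparison with \eqref{Laplace} proves \eqref{fapprox}.
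\end{proof}

We record some consequences. By \eqref{freg}, $f$ is ultimately increasing on the real axis and $f(X)=X^{\kappa+o(1)}$. Comparison with the classical partition function shows that $f(X)\ll\sqrt X$. Finally, for large $X$,
\begin{align}
 f(Xz)&\ll|z|f(X) &&(|z|\geq\tfrac12,\ |\arg z|\leq\vartheta),\label{fgrowth}\\
 |f'(x)|&\asymp f(X)/X &&(|x-X|\leq X/2).\label{fder}
\end{align}

\section{Linear forms of many different sizes}

Both lower bounds for $r(N)$ rest on the following lemma.

\begin{lemma}\label{lemrank}
Let $\xi_0,\dots,\xi_V$ be positive rationals whose numerators and denominators do not exceed $\e^H$, and which belong to a multiplicative group of rank $r$. Put $\psi_i:=\log\xi_i$. Suppose that, for some $\varepsilon>0$ and $J\in\N^*$,
\begin{equation}\label{descent}
 |\psi_i|\leq\varepsilon+2\max_{i<l\leq V}|\psi_l|\quad(0\leq i\leq V),\qquad \max_{0\leq i\leq V}|\psi_i|\geq9^J\varepsilon,
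\end{equation}
an empty maximum being $0$. Then $2^J\leq(3JH+1)^r$.
\end{lemma}

\begin{proof}
For $0\leq j<J$, let $i_j$ be the largest index $i$ with $|\psi_i|>9^j\varepsilon$. By \eqref{descent}, we have $9^j\varepsilon<|\psi_{i_j}|\leq3\cdot9^j\varepsilon$. Each of these moduli exceeds three times the preceding one, so the $2^J$ subproducts of the $\xi_{i_j}$ are distinct. On the other hand, one can choose $r$ primes such that an element of the group is determined by its valuations at these primes. Each valuation of a subproduct is at most $JH/\log2$ in modulus.
\end{proof}

The first condition in \eqref{descent} will be checked by polynomial approximation. If $P$ is a polynomial of degree at most $D$ and $W\geq4D^2$ is a positive integer, then
\begin{equation}\label{markov}
 \max_{0\leq y\leq W}|P(y)|\leq2\max_{l=1,\dots,W}|P(l)|.
\end{equation}
Indeed, by Markov's inequality, $|P'|$ is bounded on $[0,W]$ by $2D^2/W$ times the left-hand side, and each point of $[0,W]$ is within distance $1$ of one of $1,\dots,W$.

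\section{Arbitrary sets: proof of Theorem \ref{thA}}\label{secA}

Let $M$ be a large integer, $\Lambda_0:=\Lambda\cap[1,M]$ and $K:=|\Lambda_0|$. Then $K\leq M$, $K$ is large and $\gcd(\Lambda_0)=1$. In this section, all implied constants are absolute. We have to show that $r(M^{87})\gg K$.

Let $Q$ be the least common multiple of the integers which divide at least $K/2$ elements of $\Lambda_0$. Every prime power dividing $Q$ divides at least $K/2$ of these elements. Hence $Q^{K/2}\leq\Pi\leq M^K$, where $\Pi:=\prod_{m\in\Lambda_0}m$, and so $Q\leq M^2$. The next lemma is a local substitute for Proposition \ref{propf} along progressions modulo $Q$.

\begin{lemma}\label{lemlocal}
Let $M^5\leq R\leq M^{33}$ and $n\geq M^{13}R^2$. Then $p(2n)\geq8p(n)>0$. Moreover, there is a function $g$, holomorphic and of modulus at most $1$ for $|z|\leq R$, such that $g(0)=0$ and
\[
 \log p(n+h)-\log p(n)=g(h)+O(M^{-K})\qquad(h\in Q\Z,\ |h|\leq R).
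\]
\end{lemma}

\begin{proof}
Let $p_0$ and $p_1$ be the partition functions of $\Lambda_0$ and $\Lambda\smallsetminus\Lambda_0$, so that $p$ is their additive convolution. Let $F_0(s):=\prod_{m\in\Lambda_0}(1-\e^{-ms})^{-1}$. The residue theorem gives Sylvester's formula
\[
 p_0(u)=\sum_{a/q}\e^{2\pi iau/q}S_{a/q}(u),\qquad S_{a/q}(u):=\frac1{2\pi i}\oint_{|s|=\sigma}F_0(s+2\pi ia/q)\e^{us}\dd s .
\]
Here $a/q$ runs over the reduced fractions of $[0,1[$ with $q\leq M$, and $0<\sigma\leq M^{-2}$ is arbitrary. Each $S_{a/q}$ is a polynomial.

For complex $u$ with $|u|\geq M^7/2$, select $\sigma:=K/|u|\leq2M^{-6}$. On the circle, the factor of $F_0$ with index $m$ equals $\{1+O(M\sigma)\}/(ms)$ if $q\mid m$. Otherwise its modulus is at most $M\leq 2M^{-4}/(m\sigma)$. Put $w(u):=u^{K-1}/\{(K-1)!\,\Pi\}$, and let $\nu_q$ be the number of elements of $\Lambda_0$ not divisible by $q$. Stirling's formula gives $\e^K\sigma^{1-K}/\Pi\ll\sqrt K|w(u)|$, whence
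\[
 S_0(u)=w(u)\{1+O(M^{-3})\},\qquad S_{a/q}(u)\ll\sqrt K\,|w(u)|\,(2M^{-4})^{\nu_q}.
\]
There are at most $M^2$ fractions. We have $\nu_q\geq1$ if $q\geq2$, and $\nu_q>K/2$ if $q\nmid Q$. For $b\in\Z$, the polynomial $E_b(u):=\sum_{a/q,\;q\mid Q}\e^{2\pi iab/q}S_{a/q}(u)$ therefore satisfies
\begin{equation}\label{waves}
 E_b(u)=w(u)\{1+O(1/M)\},\qquad p_0(u)=E_b(u)+O\big(M^{-K}w(u)\big).
\end{equation}
The first estimate holds for all complex $u$ with $|u|\geq M^7/2$, and the second for all integers $u\geq M^7/2$ with $u\equiv b\pmod Q$.

Set $U:=M^2R$ and $V:=M^4U$. We claim that
\begin{equation}\label{tail}
 \sum_{0\leq u\leq2U}p_0(u)p_1(n'-u)\leq M^{-K}p(n')\qquad(n'\geq V^2+2U).
\end{equation}
In a partition counted on the left, the parts exceeding $M$ have sum at least $V^2$. So, for some $m>M$, the parts equal to $m$ have sum at least $V$. Take the least such $m$, and delete all parts equal to $m$ and all parts from $\Lambda_0$. What remains is counted by $p_1(n'-t)$ for some $t\geq V$. It arises from at most $t(3U)^K$ partitions, since these are determined by $m\leq t$ and by the multiplicities of the elements of $\Lambda_0$. By \eqref{waves}, $p_0(t)\geq t^{K-1}M^{-2K}$, so
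\[
 \frac{t(3U)^K}{p_0(t)}\leq V^2\Big(\frac{3UM^2}{V}\Big)^K\leq M^{78}\Big(\frac3{M^2}\Big)^K\leq M^{-K}.
\]
Multiplying by $p_0(t)p_1(n'-t)$ and summing over $t$, we get \eqref{tail}.

Now define
\[
 G(z):=\sum_{U\leq u\leq n}p_1(n-u)E_u(u+z),\qquad G_0:=\sum_{U\leq u\leq n}p_1(n-u)w(u).
\]
For $|z|\leq R$ and $u\geq U$ we have $w(u+z)=w(u)\{1+O(1/M)\}$, and thus $G(z)=G_0\{1+O(1/M)\}$. For $h$ as in the statement, write $p(n+h)=\sum_{-h\leq u\leq n}p_1(n-u)p_0(u+h)$. Applying \eqref{tail} to the terms $u<U$ and \eqref{waves} to the others, we obtain
\[
 p(n+h)=G(h)\{1+O(M^{-K})\}.
\]
As $p(n)\geq p_0(n)>0$, we have $G_0>0$, and $g(z):=\log\{G(z)/G(0)\}$ has the required properties. Finally,
\[
 p(2n)\geq\sum_{U\leq u\leq n}p_1(n-u)p_0(u+n)\geq2^{K-2}G_0\geq8p(n).\qedhere
\]
\end{proof}

We now prove the theorem. Set
\[
 W:=M^3,\qquad L:=M^5,\qquad n_0:=QM^{25},\qquad d:=QM^{79}.
\]
With each subset $\mathcal J$ of $\{0,\dots,L\}$ we associate the vector
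\[
 \Big(\sum_{j\in\mathcal J}\log p(2n_0+lQ+jd)\Big)_{1\leq l\leq W}.
\]
All arguments are at most $M^{87}$, and $p(n)\leq2^n$, so this vector lies in $[0,M^{93}]^W$. That cube is covered by at most $M^{(K+94)W}<2^L$ cubes of side $M^{-K}$. Hence two distinct subsets give vectors in the same small cube. We subtract them, and shift the indices by the least element $j_0$ of their symmetric difference. This produces a linear form
\[
 \psi(n):=\sum_{0\leq j\leq L-j_0}c_j\log p(n+jd),\qquad c_j\in\{0,\pm1\},\quad c_0\neq0,
\]
such that, with $n_1:=2n_0+j_0d$,
\begin{equation}\label{topA}
 |\psi(n_1+lQ)|\leq M^{-K}\qquad(1\leq l\leq W).
\end{equation}

Let $n_0\leq n\leq n_1$. Apply Lemma \ref{lemlocal} with $R=M^6$ at each point $n+jd$, and truncate the Taylor series of $g$ at degree $K$. Since $WQ\leq R/M$, the sequence $\psi(n+lQ)$, $0\leq l\leq W$, differs by $O(LM^{-K})$ from a polynomial in $l$ of degree at most $K$. By \eqref{markov},
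\begin{equation}\label{stepA}
 |\psi(n)|\leq M^{6-K}+2\max_{1\leq l\leq W}|\psi(n+lQ)|.
\end{equation}

Next apply Lemma \ref{lemlocal} with $R=M^{33}$ and $h=n_0\leq M^{27}$ at the points $n_0+jd$, $j\geq1$. By Schwarz's lemma, $\log p(2n_0+jd)-\log p(n_0+jd)\ll M^{-6}$. For $j=0$, the same difference is at least $\log8$. Thus
\begin{equation}\label{bottomA}
 |\psi(2n_0)-\psi(n_0)|\geq\log8-O(1/M)\geq2 .
\end{equation}

By \eqref{topA}, \eqref{stepA} and \eqref{bottomA}, Lemma \ref{lemrank} applies to the values of $\psi$ at the multiples of $Q$ in $[n_0,n_1+WQ]$, with $\varepsilon=M^{6-K}$, $H=M^{93}$ and $J=\lfloor(K-6)(\log M)/\log9\rfloor$. It gives $r(M^{87})\gg J/\log M\gg K$, as required.\qed

\section{Regular sets: proof of Theorem \ref{thB}}\label{secB}

We follow the same plan, but now use the full accuracy of \eqref{fapprox}. The main point is to show that the linear form cannot be too small throughout a dyadic interval. It is here that we need $\vartheta>\pi/2$.

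We shall twice use the two-constants theorem, in the following form. Let $G$ be holomorphic and bounded by $1$ in a domain $\mathcal D$, and let $E\subset\mathcal D$ be a segment. Then $|G(z)|\leq(\max_E|G|)^{\omega(z)}$, where $\omega$ is the harmonic measure of $E$ in $\mathcal D\smallsetminus E$, extended by $1$ on $E$.

\begin{lemma}\label{lemBEK}
There is an absolute constant $C_0>0$ such that every polynomial $C$ with coefficients in $\{0,\pm1\}$ and $C(0)\neq0$ satisfies
\[
 \max_{1/T\leq s\leq2/T}|C(\e^{-s})|\geq\e^{-C_0T}\qquad(T\geq2).
\]
\end{lemma}

\begin{proof}
For $\Re z>0$, put $s:=1/(Tz+\frac12)$ and $G(z):=\frac16s^2C(\e^{-s})$. We have $|s|<2$ and $\Re s>|s|^2/2$. Since $|C(\e^{-s})|\leq1+1/\Re s$, it follows that $|G|\leq1$. At $z_0:=1/(2T)$ we have $s=1$ and $|G(z_0)|\geq\frac16\{1-1/(\e-1)\}>\frac1{15}$. The harmonic measure of $E:=[\frac12,\frac34]$ is positive in the half-plane and vanishes on the imaginary axis, so $\omega(z_0)\gg1/T$ by Hopf's lemma. Hence $\max_E|G|\geq\e^{-C_0T}$. It remains to note that $1/T\leq s\leq2/T$ for $z\in E$.
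\end{proof}

\begin{lemma}\label{lemlower}
There is an integer $C_1\geq1$, depending only on $\alpha$, with the following property. Let $d,T\in\N^*$, let $X:=dT^2$ be large, and assume $T\geq(\log X)^2$. Let
\begin{equation}\label{defphi}
 \phi(x):=\sum_{0\leq j\leq X}c_jf(x+jd),\qquad c_j\in\{0,\pm1\}.
\end{equation}
If $c_0\neq0$, then $\gm:=\max_{X\leq x\leq2X}|\phi(x)|\geq\e^{-C_1T}$.
\end{lemma}

\begin{proof}
For $a\geq2x_0$, let $\eH_a$ be the union of the half-lines $a+t\e^{\pm i\vartheta}$, $t\geq0$, oriented upwards. By \eqref{fgrowth} and Cauchy's theorem, the integral
\[
 \widehat f(u):=\frac1{2\pi i}\int_{\eH_a}f(x)\e^{ux}\dd x\qquad(u>0)
\]
converges and does not depend on $a$. Take $a=1/u$. Then \eqref{freg}, \eqref{fgrowth} and Hankel's formula give
\[
 \frac{u\widehat f(u)}{f(1/u)}\to\frac1{2\pi i}\int_{\eH_1}z^\kappa\e^z\dd z=\frac1{\Gamma(-\kappa)}\neq0\qquad(u\to0+).
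\]
In particular, $|\widehat f(u)|\geq1$ for small $u$. With $C(y):=\sum_jc_jy^j$, translation of the contour yields
\begin{equation}\label{transform}
 \frac1{2\pi i}\int_{\eH_X}\phi(x)\e^{ux}\dd x=C(\e^{-du})\widehat f(u).
\end{equation}
By Lemma \ref{lemBEK}, we may choose $u\in[T/X,2T/X]$ so that the right-hand side has modulus at least $\e^{-C_0T}$.

On $\eH_X$, write $x=Xz$ with $z=1+t\e^{\pm i\vartheta}$. We have $|\phi(x)|\leq X^{O(1)}(1+t)$ and $|\e^{ux}|=\exp\{uX(1-t|\cos\vartheta|)\}$. The range $t\geq t_0:=(C_0+2)/|\cos\vartheta|$ therefore contributes at most $X^{O(1)}\e^{-(C_0+1)T}$ to \eqref{transform}. The points $z$ with $t\leq t_0$ form a compact subset of
\[
 \mathcal D:=\{z:\tfrac12<|z|<t_0+3,\ |\arg z|<\vartheta\},
\]
and $|\phi(Xz)|\leq X^{O(1)}$ on $\mathcal D$. By the two-constants theorem with $E=[1,2]$, we have $|\phi(Xz)|\leq X^{O(1)}\gm^{\omega_0}$ at these points, where $\omega_0>0$ depends only on $\alpha$. Altogether,
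\[
 \e^{-C_0T}\leq X^{O(1)}\big\{\e^{2T}\gm^{\omega_0}+\e^{-(C_0+1)T}\big\}.
\]
Since $\log X=o(T)$, the lemma follows with $C_1:=\lceil(C_0+3)/\omega_0\rceil$.
\end{proof}

Let $A:=C_1+1$ and let $N$ be large. For a small constant $c>0$, put
\[
 T:=\lfloor cf(N)\rfloor,\quad d:=\lfloor N/T^2\rfloor,\quad X:=dT^2,\quad D:=2AT,\quad L:=4A^2T^2,\quad\varepsilon:=\e^{-AT}.
\]
As $f(N)\ll\sqrt N$, we may fix $c$ so that $d\geq16A^2$ and $Ac<\eta/2$. Then $N/2\leq X\leq N$ and $L\leq 4D^2\leq X$. Moreover $f(X)\geq f(N)/2$, so \eqref{fapprox} gives
\begin{equation}\label{noise}
 \log p(n)-f(n)=o(\varepsilon/L)\qquad(n\geq X).
\end{equation}
If $\phi$ has the form \eqref{defphi} and $3X/2\leq y\ll X$, then $z\mapsto\phi(y+Xz)$ is holomorphic and bounded by $N^{O(1)}$ for $|z|\leq1$. For $|z|\leq\frac12$, it differs from its Taylor polynomial of degree $D$ by at most
\begin{equation}\label{taylor}
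 N^{O(1)}2^{-D}=o(\varepsilon).
\end{equation}

With each subset $\mathcal J$ of $\{0,\dots,L\}$ we associate the first $D+1$ Taylor coefficients at $z=0$ of $\sum_{j\in\mathcal J}f(5X/2+Xz+jd)$. These are real and bounded by $N^{O(1)}$. The resulting vectors lie in a union of at most
\[
 \exp\big\{(D+1)(AT+O(\log N))\big\}<2^L
\]
cubes of side $\varepsilon/4$. We subtract two vectors from the same cube and shift the indices by $j_0$, as in Section \ref{secA}. We obtain a function $\phi$ of the form \eqref{defphi}, with $c_0\neq0$ and $c_j=0$ for $j>L-j_0$. By \eqref{taylor}, it satisfies $|\phi|\leq\frac12\varepsilon+o(\varepsilon)$ on $[n_1,n_1+X]$, where $n_1:=2X+j_0d$.

Put $\psi(n):=\sum_jc_j\log p(n+jd)$. By \eqref{noise}, $\psi(n)=\phi(n)+o(\varepsilon)$ for $n\geq X$. In particular, $|\psi(n)|\leq\varepsilon$ for $n_1<n\leq n_1+X$. For integers $X\leq n\leq n_1$, we use \eqref{taylor} with $y=n+X/2$ and \eqref{markov} with $W=X$ to get
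\[
 \max_{n\leq x\leq n+X}|\phi(x)|\leq2\max_{1\leq l\leq X}|\psi(n+l)|+o(\varepsilon).
\]
Thus the sequence $\psi(n)$, $X\leq n\leq n_1+X$, satisfies the first condition in \eqref{descent}. Taking $n=X$ and applying Lemma \ref{lemlower}, we also see that one of its terms has modulus at least $\frac13\e^T\varepsilon$.

Lemma \ref{lemrank} now applies with $J=\lfloor T/3\rfloor$ and $H=N^3$. All arguments of $p$ involved are at most $3X+Ld\leq(4A^2+3)N$. Hence
\[
 r\big((4A^2+3)N\big)\gg f(N)/\log N,
\]
and \eqref{eqB} follows from \eqref{fapprox} and \eqref{freg}. The assertion on the largest prime factor follows from Chebyshev's estimates.\qed

\medskip
The only arithmetic fact used in this proof is that the $p(n)$ are rationals of logarithmic height $N^{O(1)}$. That information cannot give more than \eqref{eqB}. Indeed, for any fixed $C>0$, put $J:=\lceil Cf(N)/\log N\rceil$. The greedy algorithm approximates every non-zero $p(n)$, $n\leq N$, with relative error $O(\e^{-Cf(N)})$, by a product $\prod_{0\leq j\leq J}(1+N^{-j})^{e_j}$ with integers $0\leq e_j\leq2N$. These products have logarithmic height $N^{O(1)}$ and generate a group of rank at most $J+1$.

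\section{Values close to integers: proof of Theorem \ref{thC}}\label{secC}

If $p(n)$ is a $k$-th power and $k>1/\eta$, then $\e^{f(n)/k}$ is exponentially close to an integer. We show that this rarely happens.

Fix $t\in\,]0,1[$. Let $N$ be a large integer, and let $h$ be holomorphic for $|x-N|\leq N/2$ and real on the real axis. Put $Y:=h(N)$ and $g:=\e^h$, and assume that
\begin{equation}\label{hyph}
 (\log N)^2\leq Y\ll\sqrt N,\qquad |h'(x)|\asymp Y/N\quad(|x-N|\leq N/2).
\end{equation}
All estimates below are uniform in $h$ subject to \eqref{hyph}. Set
\[
 \eL:=\log(N/Y),\qquad D:=Y/\eL,\qquad H:=D(N/Y)^t,\qquad X:=DN/Y=N/\eL .
\]
Then $\log N\leq D=o(Y)$ and $(N/Y)^D=\e^Y$. Moreover,
\begin{equation}\label{hconst}
 h(x)=Y+O(D)\qquad(|x-N|\leq X).
\end{equation}
We write $|G|_\rho$ for the maximum of $|G(x)|$ on $|x-N|\leq\rho$. Recall that $|P|_{\rho'}\leq(\rho'/\rho)^{\deg P}|P|_\rho$ for any polynomial $P$ and $\rho'\geq\rho$.

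We begin with a zero estimate. Its exact leading constant is what allows us to treat squares.

\begin{lemma}\label{lemzero}
Let $J$ be fixed and $R:=\sum_{0\leq j\leq J}P_jg^j$, where the $P_j$ are polynomials, not all zero. Suppose that the degrees of the non-zero $P_j$ have sum at most $\Delta\ll D$, and put $\gm:=\max_j|P_jg^j|_H$. Then
\[
 |R|_{2H}\geq\gm\exp\{-(1-t)\Delta\eL+o(Y)\}.
\]
\end{lemma}

\begin{proof}
In this proof, $j$ runs over the $\nu$ indices for which $P_j\neq0$. Put
\[
 \Omega:=\det\big(g^{-j}(P_jg^j)^{(i)}\big)_{0\leq i<\nu,\;j},\qquad\Pi(\rho):=\prod_j|P_j|_\rho .
\]
We estimate $\Omega$ on the discs of radii $H$, $X_1:=N/\sqrt{\eL}$ and $X_2:=N/4$.

In the Wronskian of the functions $P_jg^j$, we may replace by $R$ the one at which $\gm$ is attained. Cauchy's inequalities and \eqref{hconst} then give
\begin{equation}\label{Om0}
 |\Omega|_H\leq\e^{O(D)}\Pi(H)\,|R|_{2H}/\gm .
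\end{equation}
For $|x-N|\leq X_2$ and fixed $i\geq1$, we have $h^{(i)}(x)\ll Y/N^i\ll1$, whence
\begin{equation}\label{Om2}
 |\Omega|_{X_2}\leq\e^{O(D)}\Pi(X_2)\leq\e^{O(D)}(X_2/X_1)^\Delta\,\Pi(X_1).
\end{equation}

Next let $\Sigma(x):=\sum_z1/|x-z|$, where $z$ runs over the zeros of $\prod_jP_j$, counted with multiplicity. The mean of $\Sigma$ over the disc $|x-N|\leq X_1$ is at most $2\Delta/X_1$. So this disc contains a point $x$ with $\Sigma(x)\leq2\Delta/X_1=o(Y/N)$. At this point, the factorizations of the $P_j$ show that
\[
 |P_j^{(i)}(x)|\leq\Sigma(x)^i|P_j(x)|,\qquad\Pi(X_1)\leq\e^{2X_1\Sigma(x)}\prod_j|P_j(x)|\leq\e^{4\Delta}\prod_j|P_j(x)|.
\]
Also $h^{(i)}(x)=o(|h'(x)|^i)$ for $i\geq2$. The entries of $\Omega(x)$ are therefore $P_j(x)h'(x)^i\{j^i+o(1)\}$. The Vandermonde determinant $\det(j^i)$ is a non-zero integer, and $|h'(x)|\geq1/N\geq\e^{-D}$. Hence
\begin{equation}\label{Om1}
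 |\Omega|_{X_1}\geq\e^{-O(D)}\Pi(X_1).
\end{equation}

By Hadamard's three circles theorem, $\log|\Omega|_\rho$ is a convex function of $\log\rho$. By \eqref{Om2} and \eqref{Om1}, its mean slope between $X_1$ and $X_2$ is at most $\Delta+O(D/\log\eL)=\Delta+o(D)$. The same bound then holds between $H$ and $X_1$. Since $\log(X_1/H)\sim(1-t)\eL$, we get
\[
 |\Omega|_H\geq|\Omega|_{X_1}\exp\{-(1-t)\Delta\eL+o(Y)\}.
\]
We conclude by \eqref{Om0}, \eqref{Om1} and the inequality $\Pi(H)\leq\Pi(X_1)$.
\end{proof}

Call a pair $(\gamma,t)$, with $\gamma>0$ and $0<t<1$, \emph{admissible} if there are $J\in\N^*$ and positive reals $a,b,\beta$ such that
\begin{equation}\label{adm}
 ta^2<Jb\beta,\qquad\beta+b+J<(1-t)a,\qquad a+Jb+t(a+1)<1+\gamma .
\end{equation}
For every $\gamma>0$, the pair $(\gamma,t)$ is admissible when $t$ is small enough: take $J=1$, $a=1+\gamma/2$ and $b=\beta=\gamma/5$. The pair $(12000,\frac23)$ is also admissible: take $a=1000$ and $J=b=\beta=100$.

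\begin{proposition}\label{propnear}
Let $(\gamma,t)$ be admissible and assume \eqref{hyph}. Then the set $S$ of integers $n\in[N,N+H]$ such that $\|g(n)\|\leq g(n)^{-\gamma}$ has $O(D)$ elements.
\end{proposition}

\begin{proof}
We use Hermite's remainder formula in the following form. If $G$ is holomorphic for $|x-N|\leq X$, and $G^*$ is its interpolation polynomial at $Z$ distinct points of $[N,N+H]$, then
\begin{equation}\label{hermite}
 |G-G^*|_{2H}\leq2|G|_X(4H/X)^Z .
\end{equation}

We first construct an algebraic relation between $n\in S$ and the integer $m_n$ nearest to $g(n)$. Let $A:=\lceil aD\rceil$ and $B:=\lceil bD\rceil$, so that $B\leq A\leq H$. Consider
\[
 G:=\sum_{1\leq j\leq J}P_jg^j,\qquad P_j(x):=\sum_{0\leq i<B}\lambda_{ij}\binom{x-N}i,\qquad\lambda_{ij}\in\Z .
\]
The interpolation polynomial of $G$ at $N,\dots,N+A-1$ is $G^*(x)=\sum_{l<A}\delta_l\binom{x-N}l$, where the $\delta_l$ are real linear forms in the $JB$ unknowns $\lambda_{ij}$. By Dirichlet's theorem on linear forms, we may choose these unknowns, not all zero, so that
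\[
 |\lambda_{ij}|\leq\e^{\beta Y},\qquad\|\delta_l\|\leq\e^{-\beta YJB/A}\quad(0\leq l<A).
\]
Let $-P_0$ be obtained from $G^*$ by replacing each $\delta_l$ by a nearest integer, and put $R:=P_0+G$. All the $P_j$ take integer values on $\Z$.

For $n\in S$ and $l<A$, we have $\binom{n-N}l\leq(\e H/A)^A=\e^{taY+o(Y)}$. Similarly, $|P_j|_X\leq\e^{(\beta+b)Y+o(Y)}$ for $j\geq1$, and so $|G|_X\leq\e^{(\beta+b+J)Y+o(Y)}$ by \eqref{hconst}. Write
\[
 \sum_{0\leq j\leq J}P_j(n)m_n^j=(P_0+G^*)(n)+(G-G^*)(n)+\sum_{1\leq j\leq J}P_j(n)\big\{m_n^j-g(n)^j\big\}.
\]
Up to factors $\e^{o(Y)}$, the three terms on the right are bounded respectively by
\[
 \e^{(ta-Jb\beta/a)Y},\qquad\e^{(\beta+b+J-(1-t)a)Y},\qquad\e^{(\beta+b+J-1-\gamma)Y},
\]
the second bound coming from \eqref{hermite}. By \eqref{adm}, all three exponents are negative. The left-hand side is an integer, so it vanishes for every $n\in S$.

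With $\gm$ as in Lemma \ref{lemzero}, it follows that
\[
 |R(n)|=\Big|\sum_{1\leq j\leq J}P_j(n)g(n)^j\Big\{1-\Big(\frac{m_n}{g(n)}\Big)^j\Big\}\Big|\leq\gm\,\e^{-(1+\gamma)Y+o(Y)}\qquad(n\in S).
\]
We also have $|R|_X\leq\gm\,\e^{O(D)}(X/H)^A=\gm\,\e^{(1-t)aY+o(Y)}$.

Suppose that $|S|\geq Z:=\lceil zD\rceil$, where $z:=2a+Jb+1$, and interpolate $R$ at $Z$ points of $S$. As these are distinct integers, the Lagrange basis polynomials are bounded on $|x-N|\leq2H$ by $(6H)^{Z-1}/(Z-1)!=\e^{tzY+o(Y)}$. By \eqref{hermite},
\[
 |R|_{2H}\leq\gm\,\e^{o(Y)}\big\{\e^{-(1+\gamma-tz)Y}+\e^{-(1-t)(z-a)Y}\big\}.
\]
Both $1+\gamma-tz$ and $(1-t)(z-a)$ exceed $(1-t)(a+Jb)$, the former by the last inequality in \eqref{adm}. For large $N$, this contradicts Lemma \ref{lemzero} with $\Delta=A+JB$.
\end{proof}

We can now prove Theorem \ref{thC}. It suffices to count the exceptions in $[N,2N]$. We use functions of the form $h=(lf-\log q)/k$, with $k,l,q\in\N^*$, $\log q=o(f(N))$ and $(\log2N)^2\leq h(N)\ll\sqrt N$. By \eqref{fder}, these satisfy \eqref{hyph} uniformly at every integer base point in $[N,2N]$. Covering this interval by intervals of length $\asymp H$, we deduce from Proposition \ref{propnear} that, for admissible $(\gamma,t)$,
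\begin{equation}\label{count}
 \big|\big\{n\in[N,2N]:\|\e^{h(n)}\|\leq\e^{-\gamma h(n)}\big\}\big|\ll N^{1-t}h(N)^t\ll N^{1-t/2}.
\end{equation}
Let $k_0\geq2$ be an integer exceeding $1/\eta$.

If (ii) fails for $n$, then $\|p(n)^{1/k}\|\leq p(n)^{-\varepsilon}$. With $h:=f/k$, estimate \eqref{fapprox} gives
\[
 \|\e^{h(n)}\|\ll\e^{-k\varepsilon h(n)}+\e^{-(k\eta-1)h(n)}.
\]
We apply \eqref{count} with $0<\gamma<\min(k\varepsilon,k\eta-1)$ and $t$ small.

To prove (i), suppose that $p(n)=m^k$ with $m\geq2$, so that $k\ll\sqrt N$. Let $k_1:=30000/\eta$. For each $k$ with $k_0\leq k\leq k_1$, we apply \eqref{count} with $h:=f/k$ and any admissible pair $(\gamma,t)$ such that $\gamma<k_0\eta-1$. For $k>k_1$, put $l:=\lceil k(\log2N)^2/f(N)\rceil$ and $h:=lf/k$. Then $l/k\leq2/k_1$, and
\[
 m^l=\e^{h(n)}\big\{1+O(\e^{-\eta f(n)})\big\},\qquad\eta f(n)\geq15000\,h(n).
\]
So \eqref{count} applies with $(\gamma,t)=(12000,\frac23)$, uniformly in $k$. The total number of exceptions is therefore
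\begin{equation}\label{total}
 \ll N^{1-t/2}+\sum_{k\ll\sqrt N}N^{1/3}\Big\{\frac{\sqrt N}k+(\log N)^2\Big\}^{2/3}\ll N^{1-t/2}+N^{5/6}(\log N)^{4/3},
\end{equation}
where $t$ is the value chosen for $k\leq k_1$.

To prove (iii), take $k=k_0$ and an admissible pair $(\gamma,t)$ with $\gamma<k\eta-1$. Let $y:=c\log(2N)\log\log(2N)$. If $P^+(p(n))\leq y$, then $p(n)=qm^k$, where $q$ is $k$-free and has no prime factor exceeding $y$. Thus $\log q\ll y$, and there are at most $k^{\pi(y)}\leq N^{t/4}$ possible values of $q$ if $c$ is small. For each of them, $h:=(f-\log q)/k$ satisfies $\|\e^{h(n)}\|\ll\e^{-(k\eta-1)h(n)}$. By \eqref{count}, there are $\ll N^{1-t/4}$ exceptions.

This proves the theorem, apart from the numerical values for $\Lambda=\N^*$, which are established in \S\ref{exclass}.\qed

\section{Examples}\label{secex}

\subsection{The classical partition function}\label{exclass}
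The set $\N^*$ belongs to $\eR$, with $\alpha=1$. Indeed, (b) follows from the bound $|\sum_{m\leq x}\e^{2\pi imy}|\leq1/\sin(\pi y)\leq\{2/\pi+o(1)\}x$. Since $\log p(N)\sim\pi\sqrt{2N/3}$, Theorem \ref{thB} gives $r(N)\gg\sqrt N/\log N$.

To include squares in Theorem \ref{thC} we need $\eta>\frac12$, which requires the second term of the Hardy--Ramanujan formula \cite{HR}. With $\mu=\mu(n):=\frac\pi6\sqrt{24n-1}$, that formula gives
\[
 p(n)=\frac{\sqrt{12}}{24n-1}\Big\{\Big(1-\frac1\mu\Big)\e^\mu+\frac{(-1)^n}{\sqrt2}\Big(1-\frac2\mu\Big)\e^{\mu/2}+O\big(\e^{\mu/3}\big)\Big\}.
\]
The two functions
\[
 f_\pm(x):=\mu(x)+\log\frac{\sqrt{12}}{24x-1}+\log\Big\{1-\frac1{\mu(x)}\pm\frac1{\sqrt2}\Big(1-\frac2{\mu(x)}\Big)\e^{-\mu(x)/2}\Big\}
\]
satisfy \eqref{freg} and \eqref{fder}. Moreover, \eqref{fapprox} holds with $\eta=\frac23$ if we use $f_+$ for even $n$ and $f_-$ for odd $n$. The argument of Section \ref{secC} applies to the two parities separately, so we may take $k_0=2$. Then $k_0\eta-1=\frac13$. The pair $(\gamma,t)=(0.33,\frac1{150})$ satisfies \eqref{adm} with $J=1$, $a=1.22$, $b=0.09$ and $\beta=0.12$. By \eqref{total},
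\[
 \big|\{n\leq N:p(n)\text{ is a perfect power}\}\big|\ll N^{1-1/300}.
\]

\subsection{Polynomials and primes}
Let $\Lambda$ be the set of primes, or the set of values at the non-negative integers of a polynomial of degree $k\geq1$ with integer coefficients. In the latter case we assume that these values are positive and that $\gcd(\Lambda)=1$. Condition (a) holds with $\alpha=1$ and $\alpha=1/k$ respectively.

If (b) failed, we would have $\sum_{m\in\Lambda,\,m\leq x}\e^{2\pi imy}\sim\Lambda(x)$ along a sequence of pairs $(x,y)$ with $x\to\infty$ and $1/(2x)\leq y\leq1/2$. The classical major and minor arc estimates for Weyl sums and for sums over primes \cite[ch.~2, 3 and 7]{Vau} then force $y=a/q+\beta/x$, with $(a,q)=1$ and with $q$ and $\beta$ bounded. Passing to a subsequence, we may assume that $a/q$ is fixed and that $\beta\to\beta_0$. By partial summation,
\[
 1=\mathfrak S\int_0^1\alpha v^{\alpha-1}\e^{2\pi i\beta_0v}\dd v,
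\]
where $\mathfrak S$ is the mean value of $\e^{2\pi iam/q}$ on $\Lambda$. Hence $\beta_0=0$ and $\mathfrak S=1$. So $q$ divides almost all elements of $\Lambda$, which implies $q=1$ in both cases. But then $y=o(1/x)$, a contradiction.

Thus $\Lambda\in\eR$, and Theorems \ref{thB} and \ref{thC} apply. The proof of Proposition \ref{propf} shows that $\log p(N)\asymp\sigma_NN\asymp\Lambda(1/\sigma_N)$. We obtain
\[
 r(N)\gg\frac{N^{1/(k+1)}}{\log N}\quad\text{for polynomials},\qquad r(N)\gg\frac{\sqrt N}{(\log N)^{3/2}}\quad\text{for the primes}.
\]

\subsection{Sets outside $\eR$}
Some sets covered by the main theorem of \cite{DT} fail (b), for instance $2\N^*\cup\{1\}$. All of them, however, satisfy $\Lambda(x)\asymp x^\alpha$ for some $\alpha>0$, so Theorem \ref{thA} gives $r(N)\gg N^{\alpha/87}$ throughout that class. The same theorem also covers lacunary sets. For partitions into powers of $2$, or into Fibonacci numbers, it gives $r(N)\gg\log N$.

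\end{document}
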